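\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Brho}{\boldsymbol{\rho}}
\newcommand{\Bsig}{\boldsymbol{\sigma}}
\newcommand{\Beps}{\boldsymbol{\epsilon}}
\newcommand{\CL}{\mathcal{L}}

\title{A convexity proof that planar polycrystals attain\\ the bounds on their bulk and shear moduli}
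\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bulk and shear moduli of an isotropic planar polycrystal made from one crystal are known to lie in a rectangle. Milton showed that, whatever the symmetry of the crystal, hierarchical laminates attain the two corners where the bulk modulus is least. We give a short, self-contained proof that treats both corners at once and does not use the earlier solution for orthotropic crystals. The smallest amount by which a laminate misses the bounds is a rotationally invariant function of the applied fields, and it is convex along certain lines. The intermediate value theorem then forces it to vanish at the fields belonging to an isotropic material. With an additional argument the method also reaches the other two corners, whose attainability had been left open. Consequently the whole rectangle is attained for every crystal.
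\end{abstract}

\section{Introduction}

We return here to a problem solved for orthotropic crystals by Avellaneda, Cherkaev, Gibiansky, Milton and Rudelson \cite{ACGMR}, and taken up for general crystals by Milton \cite{M21}. Given a planar crystal with positive definite elasticity tensor $\BC_0$, which bulk and shear moduli $(\kappa_*,\mu_*)$ can its isotropic polycrystals have? Bounds recalled in Section 3 confine them to the rectangle with corners
\[
A=(\kappa^-,\mu^+),\quad B=(\kappa^+,\mu^+),\quad C=(\kappa^+,\mu^-),\quad D=(\kappa^-,\mu^-).
\]
When the crystal is orthotropic, hierarchical laminates fill the rectangle \cite{ACGMR}. The main theorem of \cite{M21} is the following.
\begin{quote}\itshape
For every positive definite $\BC_0$, the points $A$ and $D$ are attained by hierarchical laminates, possibly of infinite rank, of proper rotations of the crystal.
\end{quote}
Our first purpose is to prove this more simply.

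Milton follows the average fields of a laminate along trajectories in a complex plane. He shows that the tails of the self-intersecting trajectories cover the required region, by studying the boundary behavior and the Jacobian of a map of two variables. A mirror image of the crystal is used to show that each self-intersection belongs to a positive definite orthotropic tensor. The construction of \cite{ACGMR} then makes that material isotropic, and a family of exceptional crystals receives a separate construction.

We replace these steps by one elementary fact about a function $h$, the least excess energy over the bounds that a laminate can have under given applied fields. This function is convex along each trajectory and takes the same value at the two ends of a loop. It is therefore no larger in the middle of the loop than on the tail. The intermediate value theorem provides a trajectory through any given point, and moving to the middle of its loop shrinks a measure of anisotropy by a fixed factor. Repeating the move leads to an isotropic material. The proof is complete at the end of Section 4.

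Much of the setting is borrowed. The complex basis, the bounds, the attainability conditions and the idea of using loops come from \cite{M21}, and our trajectories are Milton's in other coordinates. The self-similar laminates behind the loops go back to Nesi and Milton \cite{NM} and Tartar \cite{Tartar}; Albin, Nesi and Palombaro \cite{ANP} have recently developed them for conducting polycrystals. Sums of energies and complementary energies were used by Cherkaev and Gibiansky \cite{CG} and by Francfort and Milton \cite{FM}. The duality between laminates and functions convex along compatible directions is also well known \cite{Pedregal,Tartar}.

For the points $B$ and $C$, Milton gave algorithms, with numerical evidence due to Kern that the one for $B$ always succeeds. Neither point is reported as settled in \cite{M25}, and we know of no later proof. Sections 5 and 6, which are not needed for the theorem above, show that \emph{for every positive definite $\BC_0$, hierarchical laminates attain $B$, $C$ and all other points of the rectangle}. This is useful beyond the study of crystals, since any anisotropic composite can play the part of $\BC_0$. For instance, the rectangle enters Gibiansky's numerical search for extremal two-phase composites \cite{Gib}.

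\section{Preliminaries}

We work with complex $2\times2$ matrices and the inner product $\BA^\dagger\BB=\sum\overline{A_{ij}}B_{ij}$. An elasticity tensor $\BC$ is real and self-adjoint, annihilates antisymmetric matrices, and is positive definite on symmetric ones. Its inverse on symmetric matrices is denoted by $\BS$. The effective tensor of a periodic composite satisfies the classical variational principles \cite{TOC}
\begin{equation}\label{var}
\BE^\dagger\BC_*\BE=\min\,\langle\BE(\Bx)^\dagger\BC(\Bx)\BE(\Bx)\rangle,\qquad
\Bsig^\dagger\BS_*\Bsig=\min\,\langle\Bsig(\Bx)^\dagger\BS(\Bx)\Bsig(\Bx)\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the cell average. The trial fields are the periodic gradients $E_{ij}(\Bx)=\partial_iu_j$ with average $\BE$, and the periodic symmetric divergence free fields $\Bsig(\Bx)$ with average $\Bsig$.

Start from the proper rotations of $\BC_0$ and laminate finitely many times, in any directions and proportions. Let $\CL$ be the closure of the set of effective tensors so obtained; its limit points account for laminates of infinite rank. A point $(\kappa_*,\mu_*)$ is \emph{attained} if $\CL$ contains the isotropic tensor with these moduli. Constant trial fields in \eqref{var} bound $\BC$ and $\BS$ uniformly on $\CL$. So $\CL$ is a compact set of elasticity tensors, closed under rotation and lamination.

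As in \cite{M21}, a matrix is identified with its coordinates $(A_1,A_2,A_3,A_4)$ in the orthonormal basis
\begin{equation}
\Brho_1=\frac12\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\quad \Brho_2=\overline{\Brho_1},\quad
\Brho_3=\frac12\begin{pmatrix}1&i\\ -i&1\end{pmatrix},\quad \Brho_4=\overline{\Brho_3}.
\end{equation}
It is symmetric when $A_3=A_4$, and its complex conjugate is $(\overline{A_2},\overline{A_1},\overline{A_4},\overline{A_3})$. The identity is $\BI=(0,0,1,1)$. A clockwise rotation through $\theta$ acts as $\BR_\theta=\diag(e^{2i\theta},e^{-2i\theta},1,1)$.

Note that \emph{if $\BC\Brho_1=2\mu\Brho_1$, then $\BC$ is isotropic with shear modulus $\mu$}. Indeed, conjugation gives $\BC\Brho_2=2\mu\Brho_2$, and self-adjointness then gives $\BC\BI=2\kappa\BI$ for some $\kappa$, which is the bulk modulus.

In a laminate of two materials with layer normal $(0,1)$, a field that is constant in each material is a trial field for \eqref{var} if its jump has the form
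\begin{equation}\label{jump}
\BE'-\BE''=(\alpha_1,\alpha_2,-\alpha_1,-\alpha_2),\qquad\text{or}\qquad
\Bsig'-\Bsig''=\alpha\,\Bj,\quad \Bj=(1,1,1,1).
\end{equation}
These conditions say that $\BE'-\BE''$ has zero first row, and that only the $11$ entry of the stress jumps. All laminations below use this normal.

\section{The bounds and the conditions for attaining them}

For real $t_1,t_2$ consider the translation
\begin{equation}
\BT(t_1,t_2)=\diag(t_1,t_2,-t_1,-t_2).
\end{equation}
It commutes with rotations, and its quadratic form vanishes on the jumps \eqref{jump}. Each Fourier coefficient of a trial field, other than the mean, is a rotation of such a jump. By Parseval's identity, \eqref{var} therefore remains true when $\BT$ is subtracted from the tensors on both sides. Hence each of the inequalities $\BC_0\geq\BT$ (on all matrices) and $\BS_0\geq\BT$ (on symmetric matrices) passes from the crystal to every polycrystal and every member of $\CL$. A constant trial stress shows that these also satisfy the Reuss--Hill bound \cite{Hill52},
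\begin{equation}\label{reuss}
\BI^\dagger\BS\BI\leq k\equiv\BI^\dagger\BS_0\BI .
\end{equation}
Testing an isotropic tensor on $\BI$ and $\Brho_1$ gives $\kappa^-\leq\kappa_*\leq\kappa^+$ and $\mu^-\leq\mu_*\leq\mu^+$, where
\begin{equation}\label{bounds}
\begin{aligned}
1/\kappa^-&=k, & 1/(2\kappa^+)&=t_0\equiv\max\{t:\BS_0\geq\BT(-t,-t)\},\\
2\mu^-&=\max\{t_1:\BC_0\geq\BT(t_1,t_2)\},\quad & 1/(2\mu^+)&=\max\{t_1:\BS_0\geq\BT(t_1,t_2)\},
\end{aligned}
\end{equation}
the last two maxima being over pairs $(t_1,t_2)$. These are the bounds of \cite{ACGMR,M21}. The admissible sets are compact, as one sees by testing on $\Brho_1$, $\Brho_2$ and $\Brho_3\pm\Brho_4$. The maxima are positive, since small $t>0$ and small $t_1=t_2>0$ are admissible.

It suffices to attain a corner for a dense set of crystals. For if $\alpha^{-1}\BC_0\leq\BC_0'\leq\alpha\BC_0$, then by \eqref{var} the same inequalities relate laminates of the two crystals having the same geometry, and by \eqref{bounds} they relate the bounds. One can then let $\alpha\to1$. The complex moduli $\BI^\dagger\BS_0\Brho_1$ and $\Brho_2^\dagger\BS_0\Brho_1$ can be perturbed independently, so we assume in Sections 3--5 that
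\begin{equation}\label{generic}
0\neq|\BI^\dagger\BS_0\Brho_1|\neq|\Brho_2^\dagger\BS_0\Brho_1|.
\end{equation}

Now fix one of the two shear bounds, call it $\mu$, and let $\BT$ be a maximizing translation for it. The corresponding nonnegative form, $\BS_0-\BT$ or $\BC_0-\BT$, has a null vector $\Bw\neq0$ with $|w_2|=|w_4|$. Otherwise $|w_2|^2-|w_4|^2$, which is the coefficient of $t_2$ in $\Bw^\dagger\BT\Bw$, would be definite on the null space. A small change in $t_2$ would then make the form positive definite, and $t_1$ could be increased.

For the upper bound put $\Bv=\Bw$ and $\BK=\BT$. For the lower bound put $\Bv=\BC_0\Bw=\BT\Bw$ and $\BK=\BT^{-1}$. To see that this inverse exists, suppose $t_2=0$. The symmetry of $\BT\Bw$ gives $w_3=0$, so $\Bw$ has symmetric part $t_1w_1\BS_0\Brho_1$. Thus $w_2=t_1w_1\Brho_2^\dagger\BS_0\Brho_1$ and $w_4=t_1w_1\BI^\dagger\BS_0\Brho_1$, and \eqref{generic} forces $\Bw=0$, a contradiction.

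In both cases we have a symmetric $\Bv\neq0$ with
\begin{equation}\label{null}
\BC_0\BK\Bv=\Bv,\qquad |v_2|=|v_4|,\qquad \BK=\BT(d_1,d_2),\qquad d_1=1/(2\mu).
\end{equation}
After multiplication by a phase, $\Bv$ has the form
\begin{equation}
\Bv(\Bz)=(\xi,\overline\eta,\eta,\eta),\qquad \Bz=(\xi,\eta)\in\mathbb{C}^2,
\end{equation}
for some $\Bz=\Bz_0$. Put $Q(\Bz)=|\xi|^2-|\eta|^2$. Since $0<\Bv^\dagger\BS_0\Bv=\Bv^\dagger\BK\Bv=d_1Q(\Bz_0)$, we may scale so that $Q(\Bz_0)=1$.

Rotations and jumps both act simply in these coordinates. With $\Bz_\theta=(e^{3i\theta}\xi,e^{i\theta}\eta)$, $\one=(1,1)$ and $\tau$ real,
\begin{equation}\label{act}
\Bv(\Bz_\theta)=e^{i\theta}\BR_\theta\Bv(\Bz),\qquad \Bv(\Bz+\tau\one)=\Bv(\Bz)+\tau\Bj .
\end{equation}
We call $\Bz_\theta$ a \emph{rotation} of $\Bz$, and a line $\Bz+\tau\one$ a \emph{trajectory}.

For $\BC\in\CL$ and $\Bv=\Bv(\Bz)$, define the excess over the shear bound by
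\begin{equation}
U_{\BC}(\Bz)=
\begin{cases}
\Bv^\dagger(\BS-\BT)\Bv & \text{if }\mu\text{ is the upper bound},\\
(\BK\Bv)^\dagger(\BC-\BT)\BK\Bv & \text{if }\mu\text{ is the lower bound}.
\end{cases}
\end{equation}
It is nonnegative, and vanishes exactly when $\BC\BK\Bv=\Bv$. In particular $U_{\BC_0}(\Bz_0)=0$, and
\begin{equation}\label{iso}
U_{\BC}(1,0)=0\quad\Longrightarrow\quad \BC\text{ is isotropic with shear modulus }\mu .
\end{equation}
By \eqref{act}, $U$ is unchanged when $\BC$ and $\Bz$ are rotated together. Also $\Bj$ is a stress jump and $\BK\Bj$ is a gradient jump. So if $\BC$ is the laminate of $\BC'$ and $\BC''$ in proportions $f$ and $1-f$, and $\Bz',\Bz''$ lie on one trajectory, the translated form of \eqref{var} gives
\begin{equation}\label{lam}
U_{\BC}\big(f\Bz'+(1-f)\Bz''\big)\leq fU_{\BC'}(\Bz')+(1-f)U_{\BC''}(\Bz'').
\end{equation}
The two shear bounds need no longer be distinguished.

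\section{Proof that the lower bulk modulus bound is attained together with either shear modulus bound (points A and D)}

For $\BC\in\CL$ and complex $e$, define the excess over the bulk bound by
\begin{equation}
W_{\BC}(e)=\Beps^\dagger\BC\Beps-k,\qquad \Beps=(e,\overline e,k/2,k/2).
\end{equation}
It is nonnegative by \eqref{reuss} and the Cauchy--Schwarz inequality $k^2=|\BI^\dagger\Beps|^2\leq(\BI^\dagger\BS\BI)(\Beps^\dagger\BC\Beps)$. It obeys the analog of \eqref{lam} whenever $e'-e''=i\alpha$ is imaginary, because the strain jump is then the symmetric part of the gradient jump $i\alpha(1,-1,-1,1)$.

For the crystal, $W$ vanishes at $\Beps=\BS_0\BI$, and this strain is tied to $\Bz_0$. By \eqref{null} we have $\Beps^\dagger\Bv=\BI^\dagger\BS_0\Bv=\BI^\dagger\BK\Bv$, which reads $\overline e\xi+e\overline\eta=-\lambda\eta$ with $\lambda=k+d_1+d_2$. Eliminating $\overline e$ between this equation and its conjugate, and using $Q(\Bz_0)=1$, we find $e=e(\Bz_0)$, where
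\begin{equation}
e(\Bz)=\lambda(\eta^2-\xi\overline\eta).
\end{equation}
Accordingly we define, for all $\Bz\in\mathbb{C}^2$,
\begin{equation}
h(\Bz)=\min_{\BC\in\CL}\big[U_{\BC}(\Bz)+W_{\BC}(e(\Bz))\big].
\end{equation}
This function is continuous and nonnegative, and $h(\Bz_0)=0$. We need only show that $h(1,0)=0$. The minimizer there is then isotropic with shear modulus $\mu$, by \eqref{iso}, and $0=W_{\BC}(0)=k^2\kappa_*-k$ gives $\kappa_*=\kappa^-$.

Two more properties of $h$ will be used. First, \emph{$h$ is rotationally invariant}, since rotating $\Bz$ through $\theta$ rotates the strain belonging to $e(\Bz)$ through $\theta$. Second, \emph{$h$ is convex along each trajectory of the form}
\begin{equation}\label{line}
\Bz(\tau)=(\tau+ix,\ \tau+iy),\qquad x,y\text{ real}.
\end{equation}
Indeed $e(\Bz(\tau))=\lambda[-y(x+y)+i\tau(3y-x)]$ is affine in $\tau$ with constant real part. So we may laminate the minimizers at two values of $\tau$ and apply \eqref{lam} to both $U$ and $W$.

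These properties imply the following claim.
\begin{quote}\itshape
If $Q(\xi,\eta)=1$, there is a point $(\xi',\eta')$ with $Q(\xi',\eta')=1$,
\[
h(\xi',\eta')\leq h(\xi,\eta)\qquad\text{and}\qquad |\eta'|\leq\tfrac{\sqrt3}{2}\,|\eta| .
\]
\end{quote}
To prove it we may suppose $\eta\neq0$. The numbers $|\eta|$ and $\xi\overline\eta^{\,3}$ are rotationally invariant, and they determine the point up to rotation. We may also suppose that $\psi=\arg(\xi\overline\eta^{\,3})$ lies in $[0,\pi]$. Otherwise we argue with the function $h(\overline\xi,\overline\eta)$, which has the same continuity, invariance and convexity.

Rotate the point so that $\arg\xi=\chi$ and $\arg\eta=(\chi-\psi)/3$, and let $\chi$ increase from $0$ to $\pi/2$. Throughout, $|\arg\eta|\leq\pi/3$, so $0<\Real\eta<|\xi|$. Meanwhile $\Real\xi$ falls from $|\xi|$ to $0$. The two real parts therefore agree for some $\chi$ in $(0,\pi/2)$. The rotated point is then $\Bz(\tau_0)$ on a trajectory \eqref{line}, with
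\begin{equation}
\tau_0>0,\qquad x=\sqrt{1+y^2},\qquad |y|\leq\tfrac{\sqrt3}{2}\,|\eta| .
\end{equation}
Along this trajectory
\begin{equation}
\Imag(\xi\overline\eta^{\,3})=\tau g(\tau),\qquad g(\tau)=(x-3y)\tau^2-(3x-y)y^2 ,
\end{equation}
and $g(\tau_0)\geq0$ because $\psi\in[0,\pi]$. If $y\neq0$ then $g(0)<0$, so $g$ has a zero $\tau_1$ in $(0,\tau_0]$. Reversing the sign of $\tau$ preserves $|\eta|$ and conjugates $\xi\overline\eta^{\,3}$, which is real at $\tau_1$. Hence $\Bz(-\tau_1)$ is a rotation of $\Bz(\tau_1)$, and $h$ has the same value at both. By convexity,
\begin{equation}\label{chain}
h(\Bz(0))\leq h(\Bz(\tau_1))\leq h(\Bz(\tau_0)).
\end{equation}
If $y=0$, keep $x$ and $\tau_0$ and replace $y$ by a small nonzero number. Then $g(0)<0<g(\tau_0)$, so \eqref{chain} holds, and $h(\Bz(0))\leq h(\Bz(\tau_0))$ persists as $y\to0$. In either case $(\xi',\eta')=\Bz(0)=(ix,iy)$ proves the claim.

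Applying the claim repeatedly, starting at $\Bz_0$, gives zeros of $h$ with $Q=1$ and $\eta\to0$. After rotation they converge to $(1,0)$. Thus $h(1,0)=0$, and \emph{the points $A$ and $D$ are attained}. This completes the proof of Milton's theorem.

The microstructure can be read from \eqref{chain}. Suppose a material has zero excess at $\Bz(\tau_0)$, and take any member of $\CL$ as a core. Give the core the rotation that carries $\Bz(\tau_1)$ to $\Bz(-\tau_1)$, and layer it with that material, the core having volume fraction $f=(\tau_0-\tau_1)/(\tau_0+\tau_1)$. Use the result as the new core and repeat. Each step multiplies the excess at $\Bz(\tau_1)$ by at most $f<1$. This is the self-similar geometry of \cite{M21}. The first inequality in \eqref{chain} corresponds to layering two orientations of it in equal proportions.

\section{Proof that the upper bulk modulus bound is attained together with either shear modulus bound (points B and C)}

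The plan is the same, but the bulk field is now a stress, and the ends of a loop will agree only up to rotation and scaling. The appropriate invariant is
\begin{equation}
P=\xi\overline\eta/\eta^2 .
\end{equation}
Every $\Bz$ with $\eta\neq0$ is a real multiple of $(P,1)_\theta$ for some $|\theta|\leq\pi/2$, and $Q>0$ means $|P|>1$.

Let $\BT_0=\BT(-t_0,-t_0)$. For $\BC\in\CL$ and a real stress $\Bc=(\gamma,\overline\gamma,r,r)$, define
\begin{equation}
V_{\BC}(\Bc)=\Bc^\dagger(\BS-\BT_0)\Bc=\Bc^\dagger\BS\Bc-2t_0\det\Bc,\qquad \det\Bc=r^2-|\gamma|^2 .
\end{equation}
This excess is nonnegative and obeys the analog of \eqref{lam} when $\Bc'-\Bc''$ is a multiple of $\Bj$. By the maximality of $t_0$, the real tensor $\BS_0-\BT_0$ has a real null vector $\Bc_0\neq 0$. Its determinant is positive, so we may take $r_0=1$ and $|\gamma_0|<1$.

Put $a=d_1+t_0>0$ and $b=d_2+t_0$. Computing $\Bc_0^\dagger\BS_0\Bv$ in two ways shows that $(\Bc_0,\Bz_0)$ satisfies the real-bilinear relation
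\begin{equation}\label{recip}
\beta(\Bc,\Bz)\equiv\Bc^\dagger(\BK-\BT_0)\Bv(\Bz)=a\overline\gamma\xi+b\gamma\overline\eta-(a+b)r\eta=0 .
\end{equation}
Eliminating $\overline\gamma$ gives
\begin{equation}\label{solve}
\delta\gamma=rG,\qquad \delta=a^2|\xi|^2-b^2|\eta|^2,\qquad G=(a+b)(a\xi\overline\eta-b\eta^2),
\end{equation}
which is equivalent to \eqref{recip} when $\delta\neq0$. On the open set
\begin{equation}
\Omega=\{\Bz:\ Q>0,\ \delta>|G|\}
\end{equation}
the solution $\Bc\neq0$ is thus unique up to scale and has positive determinant.

We check that $\Bz_0\in\Omega$. By \eqref{generic} the crystal is not isotropic, so $\eta\neq0$, and after rotating the crystal and rescaling we have $\Bz_0=(P,1)$. The stress $\Bu=\Bv-\overline{\Bv}=(P-1,1-\overline P,0,0)$ is nonzero and trace free, so $\Bu^\dagger(\BS_0-\BT_0)\Bu>0$. From \eqref{null}, $(\BS_0-\BT_0)\Bu=(aP-b,\,b-a\overline P,0,0)$. Therefore
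\begin{equation}
0<a\Real[(\overline P-1)(aP-b)]=\delta-\Real G=\delta(1-\Real\gamma_0).
\end{equation}
Hence $\delta>0$ and $|G|=\delta|\gamma_0|<\delta$, as required. Moreover $a+b\neq0$, since otherwise $\Bc_0=\BI$ would be an eigenvector of $\BS_0$, contrary to \eqref{generic}.

For $\Bz\in\Omega$, with $\Bc\neq0$ solving \eqref{recip}, define
\begin{equation}
H(\Bz)=\min_{\BC\in\CL}\ \max\left\{\frac{U_{\BC}(\Bz)}{Q(\Bz)},\ \frac{V_{\BC}(\Bc)}{\det\Bc}\right\}.
\end{equation}
This function is continuous, nonnegative, invariant under rotation and real scaling, and zero at $\Bz_0$. The point $(1,0)$ lies in $\Omega$, with $\Bc=\BI$. So it suffices to show that $H(1,0)=0$: the minimizer is then isotropic with shear modulus $\mu$, and $1/\kappa_*=2t_0$. We will prove the following claim.
\begin{quote}\itshape
If $(P,1)\in\Omega$ and $P$ is not real, there is a point $(P',1)\in\Omega$ with $H(P',1)\leq H(P,1)$ and $|P'|\geq2|P|-1$.
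\end{quote}

First we find the trajectories that the bulk field can follow. The quadratic function $N=\delta-G$ vanishes at $\one$. Hence $N(\Bz+\tau\one)=N(\Bz)+\tau L(\Bz)$, where $L$ is real-linear and $L(\one)=0$. It follows that
\begin{equation}
F=\Imag(\overline NL)
\end{equation}
is a homogeneous cubic that is constant on trajectories. In particular
\begin{equation}\label{F0}
F(P,1)=F(P-1,0)=-a^3(a+b)|P-1|^2\Imag P .
\end{equation}
Suppose that $\Bz\in\Omega$ and $F(\Bz)=0$, and let $\Bc$ solve \eqref{recip} with $r=1$. Along the trajectory, $N$ remains a real multiple of $N(\Bz)\neq0$. Since $r-\gamma=rN/\delta$, the solution at a nearby point of the trajectory can be scaled to have the same $r-\gamma$ as $\Bc$. It then differs from $\Bc$ by a real multiple of $\Bj$. So for some real $\phi$ the equation
\begin{equation}\label{follow}
\beta(\Bc+\phi\tau\Bj,\ \Bz+\tau\one)=0
\end{equation}
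holds at two values of $\tau$. Its left side is affine in $\tau$, because $\beta(\Bj,\one)=0$. Thus it holds for all $\tau$.

Second, we locate the loops. For a point with $Q>0$ and $\eta$ not real, write
\begin{equation}
\omega=\frac{\overline\eta}{\eta},\qquad q=\frac{\xi-\overline\eta}{\xi-\eta},\qquad\text{so that}\qquad P=\frac{\omega(\omega-q)}{1-q}.
\end{equation}
Along the trajectory $\Bz+\tau\one$ the number $q$ is constant, while $\omega$ runs once around the unit circle with $1$ removed. Suppose that at $\tau=0$
\begin{equation}\label{tail}
|\omega-q|\leq1 .
\end{equation}
Then $|1-q|\leq1/|P(0)|<1$, so $0<|q|<2$. Exactly two points $\omega(\tau_1),\omega(\tau_2)$ of the circle are at distance $1$ from $q$. Their sum is $q$, and so $P(\tau_1)=P(\tau_2)$.

For $m>|1-q|$, the condition $|\omega-q|\geq m$ defines an arc avoiding $1$, hence an interval of $\tau$. Taking $m=1$, we see from \eqref{tail} that $0$ is not strictly between $\tau_1$ and $\tau_2$. Label these so that $\tau_1$ belongs to the closed interval $J$ with ends $0$ and $\tau_2$. Taking $m=|\omega(0)-q|$ shows that $|P|\geq|P(0)|$ on $J$. Finally, $\omega=-q/|q|$ at some $\tau_*$ strictly between $\tau_1$ and $\tau_2$, and there
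\begin{equation}\label{gain}
|P(\tau_*)|=\frac{1+|q|}{|1-q|}\geq\frac{2}{|1-q|}-1\geq2|P(0)|-1 .
\end{equation}

Third, we show that some rotation of the point $\Bz=(P,1)$ in the claim satisfies both $F=0$ and \eqref{tail}. For $\Bz_\theta$, condition \eqref{tail} reads
\begin{equation}
|e^{2i\theta}-1|\leq|e^{2i\theta}-1/P| .
\end{equation}
This places $e^{2i\theta}$ in a closed half-plane that has $1$ in its interior and does not contain $-1$. For $|\theta|\leq\pi/2$ it holds on an interval $[\theta_-,\theta_+]$, where $\theta_-<0<\theta_+$, with equality exactly at the ends.

By the second step, the trajectory through $\Bz_{\theta_+}$ contains another point with the same $P$ and with $|\omega-q|=1$, but with a different $\omega$. As $\omega$ and $q$ are unchanged by real scaling, that point must be $\nu\Bz_{\theta_-}$ for some real $\nu$. Now $\Imag\eta$ is constant on a trajectory, so $\nu=\sin\theta_+/\sin\theta_-<0$. Since $F$ is also constant on it,
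\begin{equation}
F(\Bz_{\theta_+})=\nu^3F(\Bz_{\theta_-}).
\end{equation}
Therefore $F(\Bz_\theta)=0$ for some $\theta\in[\theta_-,\theta_+]$. By \eqref{F0} this $\theta$ is not zero, so $\eta=e^{i\theta}$ is not real. Both earlier steps thus apply to the trajectory through $\Bz_\theta$.

This trajectory stays in $\Omega$ for $\tau\in J$. Indeed $|P|\geq|P(0)|$ keeps $Q$ and $\delta$ positive. For the stress in \eqref{follow}, $r-\gamma$ is a nonzero constant, so \eqref{solve} prevents $r=1+\phi\tau$ from vanishing on $J$. Hence $\gamma/r=1-(r-\gamma)/r$ moves monotonically along a straight line. Its modulus $|G|/\delta$ depends only on $P$, and so is the same at $\tau_1$ and $\tau_2$. By convexity of the modulus, its largest value on $J$ is its value at $\tau=0$, which is less than $1$.

Thus $Q$ and $\det\Bc$ are positive on $J$, and both are affine in $\tau$. Write $H(\tau)$ for the value of $H$ on the trajectory, and let $\tau=f\tau'+(1-f)\tau''$ with $\tau',\tau''\in J$ and $0<f<1$. Laminating the minimizers at $\tau'$ and $\tau''$, and applying \eqref{lam} to $U$ and $V$, gives
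\begin{equation}
H(\tau)\leq sH(\tau')+(1-s)H(\tau''),
\end{equation}
where $s$ is one of the numbers $fQ(\tau')/Q(\tau)$ and $f\det\Bc(\tau')/\det\Bc(\tau)$. Both lie strictly between $0$ and $1$. Since $H(\tau_1)=H(\tau_2)$, we obtain
\begin{equation}
H(\tau_*)\leq H(\tau_1)\leq H(0).
\end{equation}
Together with \eqref{gain}, this proves the claim.

To finish, take $\varepsilon>0$ and let $M>1$ be the supremum of $|P|$ on the nonempty open set where $H<\varepsilon$. Points with finite nonreal $P$ are dense in this set, so the claim gives $M\geq2M-1$. Hence $M=\infty$. After rotation and scaling, points of the set converge to $(1,0)$, and so $H(1,0)\leq\varepsilon$. Therefore $H(1,0)=0$, and \emph{the points $B$ and $C$ are attained}.

\section{Proof that every point of the rectangle is attained}

The four corners are now attained for every crystal, whether or not \eqref{generic} holds. That the rest of the rectangle follows is known from \cite[Section 4.1]{ACGMR}; we include a short argument.

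Let $\BC_f\in\CL$ be the laminate, in proportions $f$ and $1-f$, of the isotropic materials at $A$ and $D$. A uniform hydrostatic strain produces the same stress in both, so $\BC_f\BI=2\kappa^-\BI$. Regard $\BC_f$ as a new crystal. Its laminates lie in $\CL$, so its own point $A$, namely $(\kappa^-,\mu^+(\BC_f))$, is attained. This point depends continuously on $f$, by the comparison preceding \eqref{generic}. At $f=0$ and $f=1$ the new crystal is isotropic and is its own only laminate, so the point is $D$ and $A$ respectively. Hence the side $AD$ is attained, and in the same way so is $BC$.

Finally, laminate two isotropic materials, one from each of these sides, that have the same shear modulus $\mu_*$. The uniform strain $\Brho_1$ produces the stress $2\mu_*\Brho_1$ in both. The laminate is therefore isotropic with shear modulus $\mu_*$, in agreement with Hill \cite{Hill63}. Its bulk modulus passes continuously from $\kappa^-$ to $\kappa^+$ as the proportions vary. So \emph{the attained pairs $(\kappa_*,\mu_*)$ are exactly those in $[\kappa^-,\kappa^+]\times[\mu^-,\mu^+]$.}

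\end{document}
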